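\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcounter{para}
\newcommand{\para}{\par\bigskip\stepcounter{para}\textbf{\arabic{para}.}\ }
\newcommand{\sub}[1]{\par\medskip\textbf{(#1)}\ }
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf STRONGLY INTERACTING VECTOR BOSONS:\\
BOUNDS ON $\alpha_4$ AND $\alpha_5$ TO ALL ORDERS\\ IN THE ENERGY EXPANSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limits on the quartic couplings $\alpha_4$ and $\alpha_5$ are usually drawn
from a $WW$ amplitude truncated at fourth order in the momenta. This
truncation is removed here by means of dispersion relations, crossing and
positivity, with loops of light particles neglected below the threshold $M$
of the new states. Two sums of partial waves with $J\le3$, taken at any one
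energy $\sqrt s<M$, bound $\alpha_4+\alpha_5$ and $7\alpha_4+\alpha_5$ from
above with optimal coefficients. They also fix both couplings up to explicit
corrections of order $s^2/M^4$. It follows that $\alpha_{4,5}$ are at most
known multiples of $\sqrt\eps\,v^4/s^2$, where $32\pi\eps/s$ is the anomalous
elastic cross section. For $\eps\le0.04$ at the cutoff, these bounds are
tighter than the best published two-sided dispersive bounds, and the gain
grows as $1/\sqrt\eps$.
\end{abstract}

\para
New strong interactions in the electroweak symmetry breaking sector would
show up in the scattering of longitudinal $W$ and $Z$ bosons. With custodial
symmetry, their effects at fourth order in the momenta are described by two
couplings, $\alpha_4$ and $\alpha_5$. Boos, He, Kilian, Pukhov, Yuan and
Zerwas~\cite{Boos} estimated that a 1~TeV linear collider can reach
$\alpha_4\lesssim0.010$ and $\alpha_5\lesssim0.007$. The recent ATLAS
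combination~\cite{ATLAS} corresponds to $|\alpha_{4,5}|\lesssim0.002$ if the
contact terms are trusted at all energies. Once unitarity is imposed, it gives
$\alpha_4\lesssim0.014$ and no interval for $\alpha_5$. These limits assume
that operators with more derivatives can be ignored. So do the perturbative
unitarity bounds that accompany them~\cite{PU}.

Dispersion relations avoid this assumption. They give $\alpha_4\ge0$ and
$\alpha_4+\alpha_5\ge0$~\cite{pos}. Caron-Huot and Van Duong~\cite{CV}
obtained an upper bound for a single scalar by combining crossing sum
rules~\cite{CV,TWZ} with the unitarity ceiling on absorptive parts. The method
was extended numerically to the Higgs doublet~\cite{Chen,HWZ} and to the
non-linear realization~\cite{CCG}. The tightest limits of this kind that I
know are those of Hong, Wang and Zhou~\cite{HWZ}.

These analyses treat the theory as weakly coupled below the cutoff, but they
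do not use this information to restrict the couplings. The low-energy cross
section has been exploited in truncated effective theories~\cite{BRSS}. Elias
Mir\'o, Guerrieri and G\"um\"u\c{s}~\cite{EGG} have imposed weak coupling
below a cutoff in the numerical $S$-matrix bootstrap. The present note derives
analytic inequalities between $\alpha_{4,5}$ and the low-energy partial waves
that hold whatever the higher-dimensional operators are.

By the equivalence theorem, the longitudinal bosons are treated as massless
scalars forming a vector of $O(N)$. Custodial symmetry corresponds to $N=3$,
and $N=4$ applies if the Higgs boson completes a doublet. Well above the Higgs
mass, the master amplitude is $\lambda+\kappa s+A(s,t,u)$, with
\begin{equation}\label{A}
 A(s,t,u)=\frac{4\alpha_4(t^2+u^2)+8\alpha_5s^2}{v^4}+\text{higher orders}
\end{equation}
and $v=246$~GeV. The constants $\lambda$ and $\kappa$ are fixed by the Higgs
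mass and couplings; the Higgsless case of Ref.~\cite{Boos} has $\lambda=0$,
$\kappa=1/v^2$. They are subtracted throughout. The isospin amplitudes are
\begin{equation}
 T_0=NA(s,t,u)+T_2,\qquad T_{2,1}=A(t,s,u)\pm A(u,t,s),
\end{equation}
with partial waves defined by $T_I=32\pi\sum_J(2J+1)a_{IJ}P_J(z)$ and
$z=1+2t/s$. The amplitude for $ZZ\to ZZ$ is $F=[T_0+(N-1)T_2]/N$.

The assumptions are the usual ones for such bounds (see also
Ref.~\cite{BGHK}):
\begin{itemize}
\item[(i)] Loops of light particles are neglected below a scale $M$, so that
the absorptive parts in all channels start at $M^2$.
\item[(ii)] If one Mandelstam variable is fixed in $(-M^2,M^2)$, the amplitudes
obey twice-subtracted, crossing-symmetric dispersion relations, and the
partial-wave series of their absorptive parts converge.
\item[(iii)] $\im a_{IJ}\ge0$.
\end{itemize}
Nothing is assumed about the spins or the coupling strengths of the heavy
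states.

\para
The amplitudes are written in three ways: in the forward direction, at fixed
$s$, and at fixed $t$. The second representation is the one behind Martin's
partial-wave inequalities~\cite{Martin}. The third is that of Roy~\cite{Roy}.

Fix $0<s<M^2$ and put $\eta=s^2/M^4$. For a state of squared mass $\mu$ and
spin $\ell$, let $x=s/\mu\le\sqrt\eta<1$ and $j=\ell(\ell+1)$. For any
function $\phi(x,\ell)$, define the positive averages
\begin{gather}
 \av{\phi}_I=32s^2\sum_\ell(2\ell+1)\int_{M^2}^\infty\frac{d\mu}{\mu^3}\,
 \im a_{I\ell}(\mu)\,\phi ,\\
 \av{\phi}_Z=\frac{\av{\phi}_0+(N-1)\av{\phi}_2}{N},\qquad
 \av{\phi}_W=\frac{\av{\phi}_1+\av{\phi}_2}{2}.
\end{gather}
Only even spins occur in $\av{\,\cdot\,}_Z$.

\sub{a}
In the forward direction,
\begin{equation}
 f\equiv F(s,0)=\av{\frac{2}{1-x^2}}_Z,\qquad
 g\equiv(T_1+T_2)(s,0)=\av{\frac{4}{1-x^2}}_W .
\end{equation}
The terms of order $s^2$ are identified with Eq.~(\ref{A}):
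\begin{equation}\label{c}
 c_Z\equiv2\av{1}_Z=16(\alpha_4+\alpha_5)\frac{s^2}{v^4},\qquad
 c_W\equiv4\av{1}_W=16\alpha_4\frac{s^2}{v^4}.
\end{equation}
Hence
\begin{equation}\label{fg}
 c_Z\le f\le\frac{c_Z}{1-\eta},\qquad c_W\le g\le\frac{c_W}{1-\eta}.
\end{equation}
For the individual isospins, $s\leftrightarrow u$ crossing gives
\begin{align}
 T_0(s,0)&=\av{\tfrac1{1-x}+\tfrac1{N(1+x)}}_0
  -\tfrac{N-1}2\av{\tfrac1{1+x}}_1
  +\tfrac{(N-1)(N+2)}{2N}\av{\tfrac1{1+x}}_2,\\
 T_1(s,0)&=\av{\tfrac1{1-x}+\tfrac1{2(1+x)}}_1
  -\tfrac1N\av{\tfrac1{1+x}}_0+\tfrac{N+2}{2N}\av{\tfrac1{1+x}}_2 .
\end{align}
The first integrand in each line increases with $x$, and
$\frac12\le\frac1{1+x}\le1$. By Eq.~(\ref{c}),
$8\alpha_5s^2/v^4=(\av1_0-\av1_2)/N-\av1_1$. Comparing the three isospins
separately one finds, for $N=3,4$,
\begin{equation}\label{T01}
 T_0(s,0)\ge8(N+1)\,\alpha_5\frac{s^2}{v^4},\qquad
 T_1(s,0)\ge-2(N+2)\,\alpha_5\frac{s^2}{v^4}.
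\end{equation}

\sub{b}
The angular dependence follows from the dispersion relations at fixed $s$.
Let
\begin{equation}
 w=\frac{tu}{s^2}=\frac{1-z^2}4,\quad \xi=\frac{x^2}{1+x},\quad
 h_0=\frac{2+x}{(1+x)^2},\quad P=P_\ell(1+2x),\quad h=h_0P .
\end{equation}
Then $\xi\le\frac12$, $\frac34\le h_0\le2$ and $P\ge1+jx$. Since
$(\mu-t)(\mu-u)=\mu(\mu+s)(1+\xi w)$,
\begin{align}
 F&=f-w\av{\frac h{1+\xi w}}_Z,\label{Fs}\\
 A(s,t,u)&=A(s,0,-s)-w\av{\frac h{1+\xi w}}_W,\\
 T_1&=z\,T_1(s,0)-zw\av{\frac x{2+x}\,\frac h{1+\xi w}}_X .
\end{align}
Here $\av{\phi}_X=\av{\phi}_Z+\av{\phi}_W-2\av{\phi}_2$, so that
\begin{equation}\label{X}
 -3\av{\phi}_W\le\av{\phi}_X\le\av{\phi}_Z+\av{\phi}_W
 \qquad\text{for }\phi\ge0 .
\end{equation}
The remaining amplitudes are $T_0=F+(N-1)A$ and $T_2=F-A$.

For $J\ge2$, the coefficient of $P_J(z)$ in $F$, $A$ or $T_1$ is the
corresponding average of the Froissart--Gribov kernel
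\begin{equation}
 q_J=4(2J+1)\,x^{-3}\,Q_J(1+2/x)\,P>0 ,
\end{equation}
with $J$ even for $F$ and $A$, and odd for $T_1$. Write $d=q_2$,
$e=q_4+q_6+\dots$ and $o=q_5+q_7+\dots$. The integral
$\frac32\int_0^1dz\,(5z^2-1)$ equals 1 on $P_0$ and $P_2$ and vanishes on the
higher even waves. Subtracting the low waves from the value at $z=1$ therefore
gives
\begin{gather}
 e=\frac{3h}2\int_0^1\frac{(5z^2-1)\,w}{1+\xi w}\,dz,\qquad
 d+e=h\int_0^1\frac{w\,dz}{1+\xi w},\label{de}\\
 q_3+o=\frac{3xh}{2+x}\int_0^1\frac{z^2w\,dz}{1+\xi w}.
\end{gather}
Insert $w/(1+\xi w)=w-\xi w^2+\xi^2w^3/(1+\xi w)$ into $e$. The first term
integrates to zero and the second gives $\xi h/70$. The third is negative:
$(5z^2-1)w$ has zero integral and changes sign once, from $-$ to $+$, while
$w^2/(1+\xi w)$ decreases with $z$. Similarly,
$h/6\ge d+e\ge h(\frac16-\frac\xi{30})\ge\frac{3}{20}h$. It follows that
\begin{equation}\label{tails}
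 e\le\frac{\xi h}{70},\qquad d\ge\frac h7,\qquad
 e\le\frac{\xi d}{10}\le\frac d{20},\qquad
 q_3+o\le\frac h{30}\le\frac{7d}{30}.
\end{equation}
Heine's integral
$Q_J(\zeta)=\int_0^\infty(\zeta+\sqrt{\zeta^2-1}\cosh\theta)^{-J-1}d\theta$
shows that $Q_{J+1}\le Q_J/(3+\sqrt8)$ for $\zeta\ge3$. Thus
\begin{equation}\label{o}
 o\le\frac{11}9\,\frac{e}{3+\sqrt8}\le\frac e4 .
\end{equation}

\sub{c}
The main step is to show that the high waves of $F$ are outweighed by the
excess of the forward amplitude over its fourth-order value,
\begin{equation}
 E\equiv f-c_Z=2[1],\qquad\text{where}\quad
 [\phi]\equiv\av{\frac{x^2\,\phi}{1-x^2}}_Z .
\end{equation}
With $\tau=-t/s$, the dispersion relation at fixed $t$ reads
\begin{equation}\label{Ft}
 F=\av{\frac{2\tau^2}{1-x^2\tau^2}
 +P_\ell(1-2x\tau)\,\frac{(1-\tau)(2-x\tau)}{(1-x)(1-x\tau)(1+x-x\tau)}}_Z .
\end{equation}
The first term is the subtraction function $F(0,t)$, which crossing equates to
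the forward amplitude. If the Legendre polynomials are replaced by 1, the
integrands of Eqs.~(\ref{Fs}) and (\ref{Ft}) coincide, since both then describe
scalar exchange. Removing this common part and dividing by $w=\tau(1-\tau)$
leaves
\begin{equation}
 \av{\frac{h_0(P-1)}{1+\xi w}}_Z=
 \av{\frac{1-P_\ell(1-2x\tau)}{\tau}\,
 \frac{2-x\tau}{(1-x)(1-x\tau)(1+x-x\tau)}}_Z .
\end{equation}
This may be expanded in $\tau$ under the average, because the series converges
by (ii) at positive $t$, where all its terms are positive. Use
$P_\ell(1-2y)=1-jy+\frac14j(j-2)y^2-\dots$ and put $r=1/(1+x)$. The first two
orders are
\begin{align}
 \av{h_0(P-1)}_Z&=\av{\frac{2jx}{1-x^2}}_Z,\label{n1}\\
 \av{\xi h_0(P-1)}_Z&=\tfrac12\,[\,j(j-4-4r)\,].\label{n2}
\end{align}

Equation (\ref{n1}) is equivalent to $\av{h_0(P-1-jx)}_Z=[\,j(1+2r)\,]$, and
the integrand on the left is non-negative. Moreover $\xi\le\frac12$,
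$\xi h_0\le2r^2x^2/(1-x^2)$ and $xr^2=r(1-r)$. Therefore
\begin{align}
 \av{\xi h_0(P-1)}_Z&\le\av{\xi h_0\,jx}_Z+\tfrac12\av{h_0(P-1-jx)}_Z
 \nonumber\\
 &\le[\,j(\tfrac12+3r-2r^2)\,]\le\tfrac{13}8\,[j].\label{n3}
\end{align}
Together with Eq.~(\ref{n2}) and $r\le1$, this gives
\begin{equation}
 [j^2]\le[\,j(5+10r-4r^2)\,]\le11\,[j].
\end{equation}
For even spins $(j-6)(j-20)\ge0$, so $26[j]\le[j^2]+120[1]$. The last two
inequalities imply
\begin{equation}
 [j]\le8\,[1]=4E,\qquad[j^2]\le44E .
\end{equation}
By Eq.~(\ref{n3}), $\av{\xi h}_Z\le2[1]+\frac{13}8[j]\le\frac{15}2E$. Inserting
this into Eq.~(\ref{tails}), and applying the Cauchy--Schwarz inequality to
Eq.~(\ref{n1}), one arrives at
\begin{equation}\label{key}
 \av{e}_Z\le\frac3{28}\,E,\qquad\av{h}_Z\le c_Z+2\sqrt{22\,Ef}\,.
\end{equation}

\para
The results are expressed through two sums of low partial waves at the energy
$\sqrt s$,
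\begin{equation}
 S_Z=b_0+5b_2,\qquad S_W=a_{20}+3a_{11}+5a_{22}+7a_{13},
\end{equation}
where $b_J=[a_{0J}+(N-1)a_{2J}]/N$. Both are angular moments of the three
amplitudes $W^+W^-\to ZZ$, $W^+W^-\to W^+W^-$ and $W^-W^-\to W^-W^-$ studied
in Ref.~\cite{Boos}.

\sub{a}
From Eqs.~(\ref{fg}), (\ref{X}), (\ref{o}) and (\ref{key}),
\begin{align}
 32\pi S_Z&=f-\av e_Z\ \ge\ c_Z+\tfrac{25}{28}E,\label{SZ}\\
 32\pi S_W&=g-\av e_Z+\av e_W-\av o_X\ \ge\ g-\tfrac54\av e_Z
 \ \ge\ c_W-\tfrac{15}{112}E .\label{SW}
\end{align}
Since $E\ge0$ and $6\cdot\frac{15}{112}<\frac{25}{28}$, it follows that for
every $s<M^2$
\begin{equation}\label{main}
 \boxed{\ \alpha_4+\alpha_5\le\frac{2\pi v^4}{s^2}\,S_Z,\qquad
 7\alpha_4+\alpha_5\le\frac{2\pi v^4}{s^2}\,(6S_W+S_Z).\ }
\end{equation}
With $\alpha_4\ge0$ and $\alpha_4+\alpha_5\ge0$, these inequalities confine the
couplings to a bounded region that does not depend on $M$.

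The coefficients cannot be improved. The truncated amplitude (\ref{A}) turns
both inequalities into equalities, and it is a limit of admissible amplitudes:
heavy isoscalar scalars and heavy isovector vectors generate the two edges
$\alpha_4=0$ and $\alpha_4+\alpha_5=0$ of the positivity cone. An upper limit
extracted from $S_Z$ and $6S_W+S_Z$ with the truncated amplitude is thus valid
to all orders, right up to the threshold.

The $S$ waves alone do not have this property. Vector exchange gives
$A\propto t(s-u)/(\mu-t)+u(s-t)/(\mu-u)$. As $s\to\mu$, the wave $a_{20}$ then
drops to $\frac{15}4-\frac92\ln2\approx63\%$ of its truncated value.

There are matching lower bounds. Equation (\ref{SZ}) gives
$32\pi S_Z\le f$. Equation (\ref{SW}) gives
$32\pi S_W\le g+\frac74\av e_W\le g+\frac7{40}\eta\av d_W$, where
$\av d_W=160\pi(a_{02}-a_{22})/N\ge0$. Combining these with Eqs.~(\ref{fg})
and (\ref{main}), and writing $K=2\pi v^4/s^2$,
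\begin{gather}
 (1-\eta)\,S_Z\ \le\ \frac{\alpha_4+\alpha_5}K\ \le\ S_Z,\\
 (1-\eta)\Big(S_W-\eta\,\frac{a_{02}-a_{22}}N\Big)\ \le\ \frac{\alpha_4}K
 \ \le\ S_W+\frac\eta6\,S_Z .
\end{gather}
The truncation error, generically of order $s/M^2$, is reduced to order
$\eta=s^2/M^4$ and is bounded explicitly. At the typical $WW$ mass of 600~GeV
in Ref.~\cite{Boos}, and for $M\ge1.5$~TeV, one has $\eta<0.026$.

\sub{b}
The couplings can also be bounded by the cross section alone. Define
\begin{equation}
 \eps=\max_I\sum_J(2J+1)\,a_{IJ}(s)^2 .
\end{equation}
Then $32\pi\eps/s$ is the largest elastic cross section generated by $A$.
Equally, $\eps$ is the forward absorptive part, in units of $32\pi$, which
unitarity requires and assumption (i) omits.\footnote{If $\eps$ is computed
without subtracting $\lambda+\kappa s$, add
$[(N+2)|\lambda|+(N-1)|\kappa|s]/32\pi$ to $\sqrt\eps$ in what follows.}

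Each $D$ wave obeys $5|a_{I2}|\le\sqrt{5\eps}$. Hence $\av d_Z+\av d_W$, which
equals $160\pi[2a_{02}+(N-2)a_{22}]/N$, is at most $32\pi\sqrt{5\eps}$. The
higher waves are controlled by Eq.~(\ref{tails}), and the Cauchy--Schwarz
inequality gives
\begin{align}
 T_0(s,0)/32\pi&\le a_{00}+\tfrac{21}{4}a_{02}\le2.552\sqrt\eps,\nonumber\\
 T_1(s,0)/32\pi&\le3a_{11}+\tfrac7{30}\sqrt{5\eps}\le2.254\sqrt\eps,
 \label{Teps}\\
 T_2(s,0)/32\pi&\le a_{20}+5a_{22}+\tfrac1{20}\sqrt{5\eps}\le2.562\sqrt\eps .
 \nonumber
\end{align}

For the $ZZ$ channel, Eq.~(\ref{de}) gives $32\pi b_0\ge f-\av h_Z/6$. Add this
to Eq.~(\ref{SZ}) with weights $\frac25$ and $\frac35$, and use
Eq.~(\ref{key}) with $2\sqrt{Ef}\le\frac{13}5E+\frac5{13}f$. The result is
\begin{equation}\label{bb}
 32\pi(b_0+3b_2)\ge\Big(\frac{14}{15}-\frac{\sqrt{22}}{39}\Big)c_Z
 +\Big(\frac{131}{140}-\frac{194\sqrt{22}}{975}\Big)E\ \ge\ 0.813\,c_Z .
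\end{equation}
On the other hand, $b_0+3b_2\le\sqrt{14\eps/5}$.

Equations (\ref{fg}), (\ref{T01}), (\ref{Teps}) and (\ref{bb}) now yield, in
units of $\sqrt\eps\,v^4/s^2$ and for every $s<M^2$,
\begin{equation}\label{eps}
 \boxed{\begin{gathered}
 0\le\alpha_4\le30.3,\qquad0\le\alpha_4+\alpha_5\le13,\\
 -22.7\le\alpha_5\le8.1\quad(N=3),\qquad
 -18.9\le\alpha_5\le6.5\quad(N=4).
 \end{gathered}}
\end{equation}

The power $\sqrt\eps$ is optimal, and for $N=3$ the constants are within a
factor 2.4 of the best possible ones. Indeed, in units of $s^2/\pi v^4$ the
truncated amplitude has
\begin{equation*}
 a_{00}=\tfrac{7\alpha_4+11\alpha_5}{12},\quad
 a_{20}=10a_{02}=\tfrac{2\alpha_4+\alpha_5}6,\quad
 a_{11}=\tfrac{\alpha_4-2\alpha_5}{24},\quad
 a_{22}=\tfrac{\alpha_4+2\alpha_5}{120}.
\end{equation*}
The points $(\alpha_4,\alpha_5)=(16,-13.5)$, $(0,3.4)$ and $(11,-3.7)$, in the
units of Eq.~(\ref{eps}), are therefore attainable.

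\sub{c}
The table compares Eq.~(\ref{eps}), for $N=4$ and $s\to M^2$, with the
published dispersive bounds. The entries are in units of $v^4/M^4$.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $\alpha_4$ at most & range of $\alpha_5$ & $\alpha_4+\alpha_5$ at most\\
\hline
Ref.~\cite{CV} & -- & -- & 15.7\\
Ref.~\cite{HWZ} & 7.46 & $[-3.82,\ 1.65]$ & 9.11\\
Eq.~(\ref{eps}), $\eps=0.04$ & 6.06 & $[-3.78,\ 1.30]$ & 2.60\\
Eq.~(\ref{eps}), $\eps=0.01$ & 3.03 & $[-1.89,\ 0.65]$ & 1.30\\
\hline
\end{tabular}
\end{center}
The first line is the bound $g_2\le0.794\,(4\pi)^2/M^4$, with
$g_2=8(\alpha_4+\alpha_5)/v^4$. The second uses $C_2\le0.378$ and
$-0.387\le C_3\le0.167$, in units of $(4\pi)^2/M^4$, with
$\alpha_4=v^4C_2/8$ and $\alpha_5=v^4C_3/16$ on the custodial plane $C_1=C_2$.
Its last entry is the sum of the two upper limits.\footnote{The numbers of
Ref.~\cite{HWZ} are taken as published. They rest on the condition
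$\im a^{ijij}\le\frac12$ for distinguishable particles (Eq.~(A.6) there and
Eq.~(2.19) of Ref.~\cite{Chen}), whereas the usual ceiling in their
normalization is 1. Using the usual ceiling could only weaken their limits and
extend the range of $\eps$ in which Eq.~(\ref{eps}) is stronger.}

Ref.~\cite{HWZ} does not require the heavy sector to respect $O(4)$, and for
custodial couplings Eq.~(\ref{eps}) does not need this either. Averaging the
amplitude over $O(N)$ preserves (i)--(iii) and $\alpha_{4,5}$, and it cannot
increase the largest cross section.

All the tabulated limits are improved for $\eps\le0.04$, that is, for partial
waves up to about 0.2 at the cutoff. The limit of Ref.~\cite{CV} is improved
for all $\eps\le1$. The earlier bounds, including those of Ref.~\cite{CCG}, do
not depend on $\eps$. The gain therefore grows as $1/\sqrt\eps$ in the regime
where their common approximation (i) becomes accurate. For example, $N=3$,
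$M=2$~TeV and $\eps=0.04$ give
\begin{equation}
 0\le\alpha_4\le0.0014,\qquad-0.0011\le\alpha_5\le0.0004 .
\end{equation}

Some dependence on $\eps$ is unavoidable. If (i) is taken literally and the
full unitarity condition $\im a\ge|a|^2$ is imposed just above $M^2$, then
$\alpha_4=\alpha_5=0$. The proof uses an analytic weight function, as in the
classical absolute bounds~\cite{LM}.

Set $M=1$ and $a=a_{02}$. Assume, as usual, that near $s=1$ this wave is the
Cauchy integral of its imaginary part plus a regular function. Since
$0\le\im a\le1$, it grows at most logarithmically towards the cut. Apply
Cauchy's formula to $(1-s)^{-p}a(s)$, with $0<p<1$, on a small slit disc
around $s=1$. On the cut, unitarity gives
$\im(e^{i\pi p}a)\le\frac12(1+\cos\pi p)$. With
$\int_1^\infty d\mu\,(\mu-1)^{-p}/(\mu-s)=\pi(1-s)^{-p}/\sin\pi p$, one obtains
\begin{equation}
 a(s)\le\tfrac12\cot\tfrac{\pi p}2+O\big((1-s)^p\big)\qquad(s\to1^-).
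\end{equation}
Letting $s\to1$ and then $p\to1$ shows that $\limsup a(s)\le0$. But
Eq.~(\ref{tails}) gives $160\pi a\ge\frac3{28}\big(\av1_Z+(N-1)\av1_W\big)$.
Both averages must vanish, and so do the couplings, by Eq.~(\ref{c}).

These results are theoretical, and they do not include a new collider
sensitivity estimate. The precision with which $S_Z$ and $S_W$ can be measured
has not been studied, and the numerical limits are conditional on $M$ and
$\eps$. For $\eps$ above about 0.04 to 0.07, depending on the limit, the
published bounds of Ref.~\cite{HWZ} on the individual couplings remain
stronger. Light loops, masses and gauge couplings are neglected, as in the
earlier dispersive work.

Within this framework, the lowest partial waves at a single energy below the
new threshold limit both quartic couplings, whatever form the higher orders of
the chiral expansion take.

\end{document}
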